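\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\ra}{\rightarrow}
\newcommand{\cd}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\M}{{\rm M}}
\newcommand{\Q}{{\rm Q}}
\newcommand{\En}{{\cal E}}
\newcommand{\LL}{{\cal L}}
\newcommand{\BB}{{\cal B}}
\newcommand{\hol}{{\rm Hol}}
\newcommand{\bis}{{\rm Bis}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Curvature and diameter of spaces of holomorphic maps
$\Sigma\ra\CP^k$ in the $L^2$ metric}
\author{Claude}
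\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $L^2$ metric $\gamma$ on the space of degree $n$ holomorphic maps from a
compact Riemann surface $\Sigma$ to $\CP^k$ is studied in arbitrary degree.
When $\Sigma$ is the unit sphere, it is proved that $\gamma$ has positive
holomorphic bisectional curvature, that the infimum of its holomorphic
sectional curvature is exactly $1/(4\pi(n+1))$, and that its diameter lies
between $2\pi^{3/2}\sqrt n$ and $2\pi^{3/2}\sqrt{n+1}$. For maps $S^2\ra S^2$
the Ricci curvature is at least $\gamma/4\pi$ in every degree. Its positivity in
degree one was conjectured by Speight. For all $\Sigma$, $n$ and $k$, each
component is shown to have finite diameter and integrable scalar curvature.
For $n\geq\max(2g-1,g+1)$, where $g$ is the genus, the metric completion is
identified and Baptista's conjectured formula for the total scalar curvature
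is proved.
\end{abstract}

\section{Introduction}
\label{int}

Holomorphic maps from a compact Riemann surface $\Sigma$ to $\CP^k$ are the
energy minimizing static solutions, or lumps, of the $\CP^k$ $\sigma$-model.
Give $\Sigma$ a conformal metric with area form $dA$, and give $\CP^k$ the
Fubini-Study metric of holomorphic sectional curvature $1$, so that $\CP^1$ is
the unit sphere $S^2$. A tangent vector at $\phi$ to the space
$\M_{n,k}(\Sigma)$ of degree $n$ holomorphic maps is a holomorphic section $u$
of $\phi^*T\CP^k$, and the $L^2$ metric is
\begin{equation}
\gamma(u,u)=\|u\|^2=\int_\Sigma|u|^2\,dA.
\end{equation}
Its geodesics model the slow motion of lumps \cite{war}. Throughout,
$n,k\geq1$, and $\M_n=\M_{n,1}(S^2)$ is the space of degree $n$ harmonic maps
$S^2\ra S^2$.

The metric on $\M_n$ is incomplete \cite{sadspe}, and Speight \cite{spe}
proved that it is K\"ahler. He computed it on $\M_1$, where the isometry group
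acts with cohomogeneity one, deduced that $\M_1$ has finite volume and
diameter, and described its boundary at infinity. On numerical and asymptotic
evidence he conjectured that $\M_1$ has positive Ricci curvature. He also
expected that generic geodesics miss the boundary, and that volume and diameter
are finite for every $\Sigma$ and $n$, the diameter of $\M_{2,1}(T^2)$ being
already known to be finite \cite{spetor}. Later, Baptista
\cite[Conjecture 5.3]{bap} used a limit of vortex moduli spaces to predict the
volume and total scalar curvature of $\M_{n,k}(\Sigma)$ for $n\geq2g$, where
$g$ is the genus of $\Sigma$. The volume formula agrees with direct
computations for $\M_{1,k}(S^2)$ \cite{bap0,spevol}, and its general case is
the main theorem of Liu \cite{liu}. The total scalar curvature was computed by
Alqahtani \cite{alq} for $\M_{1,k}(S^2)$, $k\geq2$. To our knowledge, the Ricci
conjecture has remained open, as have the questions on diameter and total scalar
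curvature beyond these cases of low degree. This paper settles them, by methods
which need no explicit formula for $\gamma$.

In section \ref{kaeh} the K\"ahler form is extended to a compactification, as a
current with H\"older continuous potential. In section \ref{boun} we deduce that
every component of $\M_{n,k}(\Sigma)$ has finite volume and diameter, for all
$\Sigma$, $n$ and $k$, and that almost every geodesic exists for all time. We
also identify the metric completion when $n\geq\max(2g-1,g+1)$. For example,
the completion of $\M_n$ is homeomorphic to $\CP^{2n+1}$.

Section \ref{curv} rests on an exact variational formula for the curvature of
$\gamma$. It shows that $\M_{n,k}(S^2)$ has positive holomorphic bisectional
curvature, and hence positive Ricci curvature $\rho$, for all $n$ and $k$. More
precisely, the holomorphic sectional and Ricci curvatures satisfy
\begin{equation}
\inf\hol=\frac1{4\pi(n+1)}\quad\mbox{on }\M_{n,k}(S^2),\qquad
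\rho\geq\frac{\gamma}{4\pi}\quad\mbox{on }\M_n.
\end{equation}
A twisted version of the formula shows that the scalar curvature is integrable
for every $\Sigma$, and leads to a proof of Baptista's conjecture in its full
range.

In section \ref{diam} we determine the diameter in genus zero, up to an error
which tends to zero with increasing degree:
\begin{equation}
2\pi^{3/2}\sqrt n\leq{\rm diam}\,\M_{n,k}(S^2)\leq2\pi^{3/2}\sqrt{n+1}.
\end{equation}
Section \ref{conc} lists some remaining questions. Three technical lemmas are
proved in the appendix.

\section{The K\"ahler form on $\M_{n,k}(\Sigma)$}
\label{kaeh}

Let $A$ be the area of $\Sigma$ and $K$ its Gauss curvature, and write
$\M=\M_{n,k}(\Sigma)$. The K\"ahler form of $\CP^k$ is
$\omega_{FS}=2\ddb\log\sum_a|W_a|^2$. The energy density $\En$ of $\phi\in\M$
is defined by $\phi^*\omega_{FS}=\En\,dA$, so that
\begin{equation}
\label{energy}
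|d\phi(X)|^2=\En|X|^2,\qquad \int_\Sigma\En\,dA=4\pi n.
\end{equation}
The letters $c,C$ denote positive constants, which may change from line to line.

We recall the standard compactification of $\M$ \cite{bdw}. Let $\Q$ be the
space of isomorphism classes of pairs $(L,s)$, where $L$ is a holomorphic line
bundle of degree $n$ on $\Sigma$ and $0\neq s\in H^0(L)\otimes\C^{k+1}$. It is
projective (a Quot scheme), there is a universal pair $(\LL,s)$ on
$\Q\times\Sigma$, and $\M$ is the Zariski open set of pairs for which $s$ has no
zero. We say that $n$ is in the {\em stable range} if
$$
n\geq\max(2g-1,g+1).
$$
For the sphere this is no restriction. In the stable range $\M$ is nonempty,
$H^1(L)=0$ for all $L$, and $\Q$ is a projective bundle over
${\rm Pic}^n\Sigma$, of complex dimension
\begin{equation}
\label{dim}
N=(k+1)(n+1-g)+g-1.
\end{equation}

In lower degree $\M$ may be singular. To cover all cases, let $U\subset\M$ be
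any connected, smooth, locally closed algebraic subvariety, of dimension
$N\geq1$. An example is the smooth locus of an irreducible component. By
resolution of singularities, $U$ is Zariski open in a connected projective
manifold $Y$ such that $U\ra\Q$ extends to a morphism $Y\ra\Q$. When $U=\M$ in
the stable range, we take $Y=\Q$. Put $Z=Y\setminus U$, pull $(\LL,s)$ back to
$Y\times\Sigma$, and fix a K\"ahler form $\omega_0$ on $Y$. The class
$\eta=c_1(\LL|_{Y\times\{z\}})$ does not depend on $z\in\Sigma$.

The 2-form associated with $\gamma$ on $U$ is
\begin{equation}
\omega=\int_\Sigma{\rm ev}_z^*\omega_{FS}\,dA(z),\qquad
{\rm ev}_z(\phi)=\phi(z).
\end{equation}
It is closed, which is the known K\"ahler property of $\gamma$.

\begin{prop}\label{holder}
There are a smooth closed $(1,1)$-form $\omega_1$ on $Y$, in the class
$4\pi A\eta$, and a function $\Phi$ on $Y$, H\"older continuous with exponent
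$1/n$, such that $\omega_1+2\ddb\Phi$ is a positive current on $Y$ which equals
$\omega$ on $U$.
\end{prop}

\pf Choose a smooth Hermitian metric on $\LL$, and let $c_z$ be its Chern form
on $Y\times\{z\}$. The current $4\pi c_z+2\ddb\log|s(\cdot,z)|^2$ is positive,
and equals ${\rm ev}_z^*\omega_{FS}$ on $U$. We therefore set
$$
\omega_1=4\pi\int_\Sigma c_z\,dA(z),\qquad
\Phi(y)=\int_\Sigma\log|s(y,z)|^2\,dA(z).
$$
Given $(y_0,z_0)$, some component of $s(y_0,\cdot)$ vanishes to order at most
$n$ at $z_0$. By the Weierstrass preparation theorem,
$|s(y,z)|\geq c|p_y(z)|$ near $(y_0,z_0)$, where $p_y$ is a monic polynomial of
degree at most $n$. If $z_a$ are its roots, then
$|p_y(z)|^{-1/n}\leq1+\sum_a|z-z_a|^{-1}$. Hence, by compactness,
$$
\sup_{y\in Y}\int_\Sigma|s(y,z)|^{-1/n}\,dA(z)<\infty.
$$
Now $|s|$ is Lipschitz on $Y\times\Sigma$, and
$|\log a-\log b|\leq n|a-b|^{1/n}(a^{-1/n}+b^{-1/n})$ for $a,b>0$. The
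H\"older estimate for $\Phi$ follows by integration. $\Box$
\medskip

We denote the extended current by $\omega$ also. Continuity of potentials for
similar fibre integrals is known in the setting of Douady spaces \cite{axesch},
following work of Varouchas. We next show that $\gamma$ does not degenerate at
the boundary.

\begin{prop}\label{lower}
In the stable range, $\omega\geq c\,\omega_0$ on $\M$.
\end{prop}

\pf Fix a Hermitian line bundle $L$ of degree $n$ with Dolbeault operator
$\db_0$. Cover $\Q$ by finitely many closed coordinate balls, near each of which
the universal pair is represented by $(\db_0+a(y),s(y))$. Here $a(y)$ is a
harmonic $(0,1)$-form, $s(y)$ is a smooth section of $L\otimes\C^{k+1}$, and both
depend holomorphically on $y$. A tangent vector $\xi$ gives derivatives
$(\dot a,\dot s)$ with $(\db_0+a)\dot s=-\dot a s$, and $\xi=0$ precisely when
$\dot a=0$ and $\dot s\in\C s$. By compactness,
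\begin{equation}
\label{norms}
|\xi|_{\omega_0}\leq C\Big(\|\dot a\|_{L^1}+
\inf_{\mu\in\C}\|\dot s-\mu s\|_{L^1}\Big).
\end{equation}

At a point of $\M$, write $\dot s=fs+s^\perp$, with $s^\perp$ pointwise
orthogonal to $s$. The section $u$ corresponding to $\xi$ has
$|u|=2|s^\perp|/|s|$. Differentiating $f=\ip{\dot s,s}/|s|^2$ gives
$$
\db f+\dot a=\frac{\ip{s^\perp,\nabla s}}{|s|^2},
$$
where $\nabla$ is the Chern connection. The component of $\nabla s$ orthogonal
to $s$ represents $d\phi$, so the right hand side is bounded by
$C|u|\sqrt\En$. By (\ref{energy}),
$$
\|\db f+\dot a\|_{L^1}\leq C\|u\|.
$$
Integration against holomorphic 1-forms removes $\db f$, and gives
$\|\dot a\|_{L^1}\leq C\|u\|$. Hence $\|\db f\|_{L^1}\leq C\|u\|$ too. The kernel
which recovers $f$, up to its mean $\mu$, from $\db f$ is $O(1/{\rm dist})$, so
$\|f-\mu\|_{L^1}\leq C\|u\|$. Since $|s|$ is uniformly bounded,
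$\dot s-\mu s=(f-\mu)s+s^\perp$ has $L^1$ norm at most $C\|u\|$. Now apply
(\ref{norms}). $\Box$
\medskip

Finally, we need to know that no mass is lost at the boundary. The following
lemma, proved in the appendix, is standard pluripotential theory (compare
\cite{vu}).

\begin{lemma}\label{mass}
(a) Let $T$ be a closed positive $(1,1)$-current on $Y$ which is smooth on $U$
and has no mass on $Z$. Then
$$
\int_UT\wedge\omega^{N-1}=[T]\cdot(4\pi A\eta)^{N-1}.
$$
The current $\omega$ itself satisfies these hypotheses.

(b) There are smooth, compactly supported functions $f_j:U\ra[0,1]$, converging
to $1$ uniformly on compact sets, such that $\int_U|df_j|_\gamma\,\vol_\gamma\ra0$.
\end{lemma}

\section{The boundary at infinity}
\label{boun}

Let $d_\gamma$ be the Riemannian distance on $(U,\gamma)$, and $d_0$ that on
$(Y,\omega_0)$.

\begin{thm}\label{finite}
Let $\Sigma$, $n$, $k$ and $U$ be arbitrary.

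(a) $(U,\gamma)$ has finite volume, and $d_\gamma\leq Cd_0^{1/(2n)}$. In
particular, $U$ has finite diameter and compact metric completion.

(b) For almost every unit tangent vector to $U$, the corresponding geodesic
exists for all time.

(c) In the stable range, the identity map of $\M$ extends to a homeomorphism
from the metric completion of $(\M,\gamma)$ to $\Q$.
\end{thm}

\pf (a) By lemma \ref{mass}, the volume is $(4\pi A\eta)^N/N!$. For the
distance we use an argument of Li \cite[section 4.1]{li}; see also \cite{ggz}.
Let $\chi$ be a standard cutoff function, equal to $1$ on a small coordinate ball
$B_r(y)\subset Y$ and supported in $B_{2r}(y)$. By proposition \ref{holder},
$$
\int_{B_r(y)}\omega\wedge\omega_0^{N-1}\leq
\int_Y\big(\chi\omega_1+2(\Phi-\Phi(y))\,\ddb\chi\big)\wedge\omega_0^{N-1}
\leq Cr^{2N-2+1/n}.
$$
Fix $p\in U$ and $R>0$, and let $\delta=\min(d_\gamma(p,\cdot),R)$. This function
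is locally Lipschitz on $U$, and
$|d\delta|^2_{\omega_0}\leq C\tr_{\omega_0}\omega$ almost everywhere. Since $Z$
is closed and has zero $(2N-1)$-dimensional Hausdorff measure,
$\delta\in W^{1,2}(Y)$, and
$\int_{B_r(y)}|d\delta|_{\omega_0}^2\,\omega_0^N\leq Cr^{2N-2+1/n}$. By Morrey's
Dirichlet growth theorem, $\delta$ is H\"older continuous with exponent $1/(2n)$
and a constant independent of $p$ and $R$. Let $R\ra\infty$.

(b) Fix a compact set in $U$ and a time $t_0>0$. Let $S$ be the set of unit
vectors over the compact set whose geodesics do not extend to $[0,t_0]$. Such a
geodesic leaves the support of each function $f_j$ of lemma \ref{mass}. For
large $j$, the integral of $|df_j|$ along it is therefore at least $\frac12$. The
geodesic flow preserves Liouville measure wherever it is defined, so the measure
of $S$ is at most $Ct_0\int_U|df_j|\,\vol_\gamma$. This tends to $0$.

(c) By (a) and proposition \ref{lower},
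$c\,d_0\leq d_\gamma\leq Cd_0^{1/(2n)}$ on the dense subset $\M$ of $\Q$. $\Box$
\medskip

Singular points cause no difficulty in (a). If $U$ is the smooth locus of an
irreducible component of $\M$, then $\gamma$ pulls back to a smooth semipositive
tensor on the preimage of $\M$ in $Y$. Every point of that component is therefore
joined to $U$ by arbitrarily short paths. There are finitely many irreducible
components, so every connected component of $\M$ has finite diameter.

\section{Curvature properties}
\label{curv}

\subsection{A variational formula}

We identify real tangent vectors with vectors of type $(1,0)$, and write
$\ip{\cdot,\cdot}$ for the Hermitian product whose real part is the Riemannian
metric. In a local coordinate $z$ on $\Sigma$ we have $dA=\lambda\,d^2z$ and
$|\cd_z|^2=\lambda$, where $d^2z$ is Lebesgue measure. The curvature of a Chern
connection is normalized on coordinate vector fields by
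$R(\cd_a,\bar\cd_b)=2[\nabla_a,\nabla_{\bar b}]$. On a K\"ahler manifold, the
holomorphic bisectional, holomorphic sectional and Ricci curvatures are then
$$
\bis(u,v)=\ip{R(u,\bar u)v,v},\qquad \hol(u)=\frac{\bis(u,u)}{\|u\|^4},\qquad
\rho(u,u)=\sum_j\bis(u,v_j),
$$
where $\{v_j\}$ is a unitary basis. Put
$a\odot b=\frac12(a\otimes b+b\otimes a)$, so that
$\frac12|a|^2|b|^2\leq|a\odot b|^2\leq|a|^2|b|^2$. The curvature of $\CP^k$ is
given by
\begin{equation}
\label{fs}
\ip{R(a,\bar b)v,w}=\ip{a\odot v,b\odot w}.
\end{equation}

It will be useful to allow a twist. Let $F$ be a Hermitian holomorphic line
bundle on $\Sigma$, with curvature $R(\cd_z,\bar\cd_z)=\lambda K_F$, and let
$E_\phi=\phi^*T\CP^k\otimes F$. If $H^1(E_\phi)=0$ for all $\phi\in U$, the
spaces $V_\phi=H^0(E_\phi)$ form a holomorphic vector bundle $V$ over $U$, which
we equip with the $L^2$ metric. In the stable range we may take $F$ trivial,
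since $\phi^*T\CP^k$ is a quotient of $L\otimes\C^{k+1}$, and then $V=T\M$. For
a smooth section $\alpha=\cd_z\otimes a$ of $T\Sigma\otimes E_\phi$, write
$$
d\phi\odot\alpha=\phi_z\odot a,\qquad
|\db\alpha|^2=\lambda^{-1}|\nabla_{\bar z}\alpha|^2,\qquad
\dv\alpha=\lambda^{-1}\nabla_z(\lambda a),
$$
where $\phi_z=d\phi(\cd_z)$. These expressions do not depend on the coordinate.

\begin{prop}\label{formula}
For $u\in T_\phi U$ and $v\in V_\phi$, the curvature of $V$ is
\begin{equation}
\label{var}
\ip{R(u,\bar u)v,v}=\min_\alpha\int_\Sigma
\Big(|u\odot v-d\phi\odot\alpha|^2+(K+K_F)|\alpha|^2+2|\db\alpha|^2\Big)dA,
\end{equation}
the minimum being over all smooth sections $\alpha$ of $T\Sigma\otimes E_\phi$.
\end{prop}

\pf Choose a holomorphic disc $\phi_t$ in $U$ with velocity $u$ at $t=0$, and
extend $v$ holomorphically along it. Let $\Pi$ be the $L^2$ orthogonal projection
onto holomorphic sections. The Chern connection of $V$ is $\Pi\nabla_t$. Computing
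$\cd_t\cd_{\bar t}\|v\|^2$ once in $V$, and once under the integral sign using
(\ref{fs}), one obtains the Gauss equation
\begin{equation}
\label{gauss}
\ip{R(u,\bar u)v,v}=\int_\Sigma|u\odot v|^2dA-2\|w\|^2,\qquad
w=(1-\Pi)\nabla_tv.
\end{equation}
Up to sign, $\dv$ is the adjoint of $\db$. By Hodge theory, its range consists of
the smooth sections orthogonal to $H^0(E_\phi)$, and so contains $w$. Hence
\begin{equation}
\label{dual}
-2\|w\|^2=\min_\alpha\Big(2\|\dv\alpha\|^2
-4\,{\rm Re}\int_\Sigma\ip{w,\dv\alpha}dA\Big).
\end{equation}
Now
$\nabla_{\bar z}w=-[\nabla_t,\nabla_{\bar z}]v=-\frac12R(u,\overline{\phi_z})v$,
where $R$ is the curvature of $\CP^k$. Integration by parts gives
\begin{equation}
\label{cross}
\int_\Sigma\ip{w,\dv\alpha}dA=\frac12\int_\Sigma\ip{u\odot v,d\phi\odot\alpha}dA.
\end{equation}
Next, $\nabla_z\alpha=\cd_z\otimes\dv\alpha$, and on $T\Sigma\otimes E_\phi$ we
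have $2[\nabla_z,\nabla_{\bar z}]=\lambda(K+K_F)+R(\phi_z,\overline{\phi_z})$.
Integrating by parts again gives the Bochner-Kodaira identity
\begin{equation}
\label{bk}
2\|\dv\alpha\|^2=\int_\Sigma
\Big(2|\db\alpha|^2+(K+K_F)|\alpha|^2+|d\phi\odot\alpha|^2\Big)dA.
\end{equation}
Substitute (\ref{dual}), (\ref{cross}) and (\ref{bk}) into (\ref{gauss}), and
complete the square. $\Box$
\medskip

The combination of the Gauss equation with an $L^2$ estimate for $\db$ is
Berndtsson's method for proving positivity of direct image bundles \cite{ber}; see
\cite{liuyan} for bundles of higher rank. Once $T\M$ is viewed as a direct
image, the sign of its curvature for $K\geq0$ is an instance of that theory. The
advantage of (\ref{var}) is that every choice of $\alpha$ also gives an upper
bound.

\subsection{Holomorphic sectional and bisectional curvature}

\begin{thm}\label{positive}
Let $n$ be in the stable range.

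(a) $(\M_{n,k}(\Sigma),\gamma)$ has nonnegative holomorphic bisectional curvature
if and only if $K\geq0$. If $K\geq0$ and $K\not\equiv0$, its holomorphic
bisectional, Ricci and scalar curvatures are strictly positive.

(b) On $\M_{n,k}(S^2)$, for all $n,k\geq1$,
$$
\inf\hol=\frac1{4\pi(n+1)}.
$$
\end{thm}

\pf (a) Take $F$ trivial. If $K\geq0$, then $\bis\geq0$ by (\ref{var}). At a
point where $K>0$,
$$
|u\odot v|^2\leq\big(|u\odot v-d\phi\odot\alpha|+\sqrt\En\,|\alpha|\big)^2
\leq\Big(1+\frac\En K\Big)\big(|u\odot v-d\phi\odot\alpha|^2+K|\alpha|^2\big).
$$
Therefore
\begin{equation}
\label{bislower}
\bis(u,v)\geq\int_{\{K>0\}}\frac{K}{K+\En}\,|u\odot v|^2\,dA.
\end{equation}
If $K\not\equiv0$, this is positive for nonzero $u$ and $v$, since they have only
finitely many zeros.

For the converse, and for the upper bound in (b), we use maps into a line
$\CP^1\subset\CP^k$ with stereographic coordinate $W$. Suppose $K(z_0)<0$. After
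moving $z_0$ slightly, we may assume it is not a Weierstrass point. Since
$n\geq g+1$, there are meromorphic functions $f$ and $h$ whose only poles are at
$z_0$, of orders $n$ and $n+1$ respectively. Let $\phi=\epsilon f$ and
$u=\epsilon h\,\cd_W$. This section is holomorphic because $n+1\leq2n$. Near
$z_0$ we have $u=d\phi(X)$, where $X=(h/f')\cd_z$ is holomorphic, nonvanishing and
independent of $\epsilon$. Take $\alpha=\chi X\otimes u$ in (\ref{var}), with
$\chi$ a cutoff function equal to $1$ near $z_0$. The first and third terms of
the integrand vanish near $z_0$. As $\epsilon\ra0$, both $u$ and $d\phi$ tend to
zero uniformly away from $z_0$, so $\En\,dA\ra4\pi n\,\delta_{z_0}$. Hence
$$
\limsup_{\epsilon\ra0}\bis(u,u)\leq4\pi n\,K(z_0)|X(z_0)|^4<0.
$$

(b) With $K=1$, (\ref{bislower}) and the Cauchy-Schwarz inequality give
$$
\bis(u,u)\geq\int_{S^2}\frac{|u|^4}{1+\En}\,dA
\geq\frac{\|u\|^4}{\int(1+\En)\,dA}=\frac{\|u\|^4}{4\pi(n+1)}.
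$$
To see that the constant is optimal, let $z$ be a stereographic coordinate, and put
\begin{equation}
\label{test}
\phi=\epsilon z^{-n},\qquad X=\tfrac12\cd_z,\qquad v=\tfrac12\cd_W\circ\phi.
\end{equation}
Then $|X|,|v|\leq1$ and $|X(0)|=1$. As $\epsilon\ra0$ we have $|v|\ra1$ and
$\En\ra0$ uniformly away from $z=0$. Hence $\En\,dA\ra4\pi n\,\delta_0$ and
$\int\sqrt\En\,dA\ra0$. Choose a smooth real function $\chi$ equal to $1$ near
$z=0$, and set
$$
u=d\phi(X)+v,\qquad \alpha=X\otimes(d\phi(X)+2\chi v).
$$
Then $\|u\|^2\ra4\pi(n+1)$, and
$u\odot u-d\phi\odot\alpha=v\odot v+2(1-\chi)\,d\phi(X)\odot v$. Estimating the
three terms of (\ref{var}) in turn,
$$
\limsup_{\epsilon\ra0}\bis(u,u)\leq4\pi+\Big(4\pi n+4\int\chi^2dA\Big)
+2\int|d\chi|^2dA.
$$
A logarithmic cutoff makes both integrals as small as we please. $\Box$
\medskip

As a check, the explicit metric on $\M_1$ in \cite{spe} is $\gamma/8$ in our
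normalization. For that metric (b) gives $\inf\hol=1/\pi$, which is precisely the
limiting value found there for the curvature denoted $\hol(e_1)$.

\subsection{Ricci curvature}

Theorem \ref{positive} proves Speight's conjecture, and gives
$\rho\geq\gamma/(4\pi(n+1))$ on $\M_{n,k}(S^2)$. For $k=1$ the dependence on $n$
can be removed by means of the following lemma, which is proved in the appendix.

\begin{lemma}\label{bergman}
Let $\{v_j\}$ be a unitary basis of $T_\phi\M_n$ and let $\BB=\sum_j|v_j|^2$. Then
$\BB\geq(1+\En)/4\pi$ at every point of $S^2$.
\end{lemma}

\begin{thm}\label{ricci}
For all $n\geq1$, the Ricci curvature of $\M_n$ satisfies $\rho\geq\gamma/4\pi$.
The constant cannot be increased by a factor greater than $2+1/n$.
\end{thm}

\pf Since $k=1$, we have $|u\odot v|=|u||v|$. By (\ref{bislower}) and lemma
\ref{bergman},
$$
\rho(u,u)\geq\int_{S^2}\frac{\BB}{1+\En}\,|u|^2\,dA\geq\frac{\|u\|^2}{4\pi}.
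$$
Now take $\phi$ and $X$ as in (\ref{test}), and $u=d\phi(X)$. The choice
$\alpha=X\otimes v_j$ in (\ref{var}) gives $\bis(u,v_j)\leq1$. So
$\rho(u,u)\leq2n+1$, while $\|u\|^2\ra4\pi n$ as $\epsilon\ra0$. $\Box$

\subsection{Scalar curvature}

The Riemannian scalar curvature $\kappa$ is unbounded even on $\M_1$ \cite{spe},
and for general $\Sigma$ we have no control of its sign. Its integrability is
therefore part of what has to be proved.

\begin{thm}\label{total}
For all $\Sigma$, $n$, $k$ and $U$, the scalar curvature of $(U,\gamma)$ is
absolutely integrable. In the stable range, with $N$ given by (\ref{dim}),
\begin{equation}
\label{EH}
\int_{\M_{n,k}(\Sigma)}\kappa\,\vol_\gamma=
\frac{4\pi(k+1)^g(N-2g+1)}{(N-1)!}\,(4\pi A)^{N-1}.
\end{equation}
\end{thm}

This is Baptista's formula. As stated in \cite{alq} it has $\pi A$ for $4\pi A$,
because the target there has curvature $4$, and leading factor $2\pi$, which
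corresponds to the trace $\kappa/2$ of the Ricci form.
\medskip

\pf {\em Step 1: the Ricci form $\hat\rho$ is a difference of closed semipositive
forms.} Let $F$ be a high power of the pullback of ${\cal O}(1)$, with its standard
metric, under a projective embedding of $\Sigma$. Then $K+K_F>0$, and $F$ has
holomorphic sections $t_1,\ldots,t_m$ with $\sum|t_a|^2=1$. By (\ref{bk}), $\dv$
is injective, so $H^1(E_\phi)=0$. By proposition \ref{formula}, $V$ is Griffiths
semipositive, that is, $\ip{R(u,\bar u)v,v}\geq0$ for all $u,v$. The map
$$
TU\ra V^{\oplus m},\qquad u\mapsto(u\otimes t_1,\ldots,u\otimes t_m),
$$
is a holomorphic isometric embedding. Griffiths semipositivity passes to quotients
and determinants. Hence
\begin{equation}
\hat\rho=P_1-P_2,\qquad P_1,P_2\geq0,
\end{equation}
where $P_1$ and $P_2$ are $2\pi$ times the Chern forms of $\det V^{\oplus m}$ and
$\det(V^{\oplus m}/TU)$.

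{\em Step 2: extension to $Y$.} We use the following standard facts \cite{dem}. A
plurisubharmonic function extends across a proper analytic subset if it is locally
bounded above, or if the subset has codimension at least $2$. A closed positive
current on $U$ of finite mass extends by zero to a closed current on $Y$
(Skoda-El Mir). The part on $Z$ of a closed positive $(1,1)$-current is
$\sum\nu_i[Z_i]$, where the $Z_i$ are the components of $Z$ of codimension one
and the $\nu_i$ are the generic Lelong numbers along them (Siu).

By the Euler sequence, $v\mapsto s\wedge v$ embeds $\phi^*T\CP^k$ in
$L^2\otimes\Lambda^2\C^{k+1}$, and $|v|=2|s\wedge v|/|s|^2\geq c|s\wedge v|$.
Since $\deg F>2g-2$, the spaces
$$
V'_y=H^0(\LL_y^2\otimes F)\otimes\Lambda^2\C^{k+1}
$$
form a vector bundle over the whole of $Y$. Thus $V$ is an algebraic subbundle of
$V'|_U$, whose metric dominates the restriction of a smooth metric on $V'$. Let $r$
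be the rank of $V$. Then $\det V$ extends to a saturated rank one subsheaf of
$\Lambda^rV'$, which is invertible because $Y$ is smooth. Let $\sigma$ generate it
on a coordinate ball $B$ centred at a point of $Z$. As a section of
$\Lambda^rV'$, $\sigma$ vanishes only in codimension at least $2$. Using the
metric of $\det V$, put $\psi_1=-m\log|\sigma|^2$ on $B\cap U$. Then
$\ddb\psi_1=P_1$, and $\psi_1$ is bounded above near each point of $B$ where
$\sigma\neq0$. So $\psi_1$ extends to a plurisubharmonic function on $B$.

Write $\vol_\gamma$ as $e^G$ times Lebesgue measure on $B\cap U$, so that
$\hat\rho=-\ddb G$. Then $\psi_2=\psi_1+G$ satisfies $\ddb\psi_2=P_2\geq0$. From
now on we shrink $B$ as needed. Since $\psi_1$ is bounded above and $U$ has finite
volume, $e^{\psi_2}$ is integrable. The mean value inequality gives
$e^{\psi_2}\leq C\,{\rm dist}(\cdot,Z)^{-2N}$. Choose a holomorphic function
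$\zeta\not\equiv0$ on $B$ which vanishes on $Z$. Then
$$
\psi_+=\psi_2+N\log|\zeta|^2,\qquad \psi_-=\psi_1+N\log|\zeta|^2
$$
both extend to plurisubharmonic functions on $B$, and $G=\psi_+-\psi_-$.

It follows that $P_1$ and $P_2$ have finite mass. We use the same symbols for their
extensions by zero. Since
\begin{equation}
\label{kap}
\kappa\,\vol_\gamma=\frac{2}{(N-1)!}\,(P_1-P_2)\wedge\omega^{N-1},
\end{equation}
lemma \ref{mass} shows that $\kappa$ is absolutely integrable. Moreover, the local
currents $-\ddb G$ patch together to a current in the class $2\pi c_1(Y)$, equal to
\begin{equation}
\label{riccur}
P_1-P_2+\sum_ia_i[Z_i].
\end{equation}
Here $a_i$ is proportional to the difference between the generic Lelong numbers of
$\psi_-$ and $\psi_+$ along $Z_i$.

{\em Step 3: for $U=\M$ in the stable range, every $a_i$ vanishes.} We first claim
that the pairs $(L,s)$ for which $s$ has a multiple zero form a set of codimension
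at least $2$ in $\Q$. Such a pair is determined by a point of $\Sigma$ and a pair
$(L',s')$ of degree $n-2$. Those $(L',s')$ with $H^1(L')=0$ form a family of
dimension at most $N-2(k+1)$. If $H^1(L')\neq0$, Serre duality leaves two cases.
Either $n=2g$, $g\geq1$, and $L'$ is the canonical bundle; or $n=2g-1$, $g\geq2$,
and $L'$ is the canonical bundle twisted down by one point. In both cases
$\dim H^1(L')=1$, and the families have dimensions $N-g-(k+1)$ and $N-g+1-(k+1)$
respectively. All three numbers are at most $N-3$, which proves the claim.

So at a generic point $y_0\in Z_i$, the zeros of $s(y_0,\cdot)$ are simple. Near
each of them some component of $s(y,\cdot)$ has a simple zero $z_a(y)$ for $y$
close to $y_0$, and $|s(y,z)|\geq c|z-z_a(y)|$. Also, $\zeta(y)$ vanishes on the
zero set of $s$ in $B\times\Sigma$. By the Nullstellensatz,
$|s(y,z)|\geq c|\zeta(y)|^q$ for some $q$, for all $z$ and all $y$ near $y_0$.
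In the notation of proposition \ref{lower} we have $|u|\leq2|\dot s|/|s|$, so near
$y_0$,
$$
c\,\omega_0\leq\omega\leq C\Big(\int_\Sigma\frac{dA}{|s|^2}\Big)\omega_0
\leq C\Big(\log\frac1{|\zeta|}\Big)\omega_0.
$$
Hence $-C\leq\psi_+-\psi_-\leq C_\epsilon-\epsilon\log|\zeta|$ for every
$\epsilon>0$. The Lelong numbers of $\psi_+$ and $\psi_-$ at $y_0$ therefore agree,
and $a_i=0$.

{\em Step 4: evaluation.} By (\ref{kap}), (\ref{riccur}) and lemma \ref{mass},
$$
\int_\M\kappa\,\vol_\gamma=\frac{4\pi}{(N-1)!}\,c_1(\Q)\cdot(4\pi A\eta)^{N-1}.
$$
What remains is the same topological calculation as for vortices \cite{bap}. Let
${\cal V}\ra{\rm Pic}^n\Sigma$ be the direct image of a Poincar\'e bundle which is
trivial over one point of $\Sigma$. Its total Chern class is $e^{-\vartheta}$, where
$\vartheta$ is the theta class and $\vartheta^g=g!$ \cite[chapter VII]{acgh}. Then
$\Q$ is the bundle of lines in ${\cal V}^{\oplus(k+1)}$, which has rank $N-g+1$, and
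$\eta=c_1({\cal O}(1))$. Thus $\eta^{N-g+j}$ pushes forward to
$((k+1)\vartheta)^j/j!$, and
$$
c_1(\Q)=(N-g+1)\eta-(k+1)\vartheta,\qquad \eta^N=(k+1)^g,\qquad
\vartheta\,\eta^{N-1}=g(k+1)^{g-1}.
$$
Formula (\ref{EH}) follows. $\Box$
\medskip

The value of $\eta^N$ also recovers the volume formula
${\rm Vol}(\M)=(k+1)^g(4\pi A)^N/N!$ of \cite{bap,liu}.

\section{The diameter of $\M_{n,k}(S^2)$}
\label{diam}

Tsukamoto \cite{tsu} showed that a complete K\"ahler manifold with $\hol\geq H>0$
has diameter at most $\pi/\sqrt H$. Our spaces are incomplete, but positivity of
the Ricci curvature provides enough minimizing geodesics for his argument. This is
the content of the last lemma proved in the appendix.

\begin{lemma}\label{convex}
Let $\M=\M_{n,k}(S^2)$. The pairs of points which are joined by a length minimizing
geodesic in $\M$ are dense in $\M\times\M$.
\end{lemma}

\begin{thm}\label{diameter}
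For all $n,k\geq1$,
$$
\pi\sqrt{4\pi n}\leq{\rm diam}(\M_{n,k}(S^2),\gamma)\leq\pi\sqrt{4\pi(n+1)}.
$$
\end{thm}

\pf Let $\Gamma$ be a unit speed minimizing geodesic of length $\ell>0$. The field
$J\dot\Gamma$ is parallel, so the second variation in the direction
$\sin(\pi t/\ell)J\dot\Gamma$ gives
$$
0\leq\int_0^\ell\Big(\frac{\pi^2}{\ell^2}\cos^2\frac{\pi t}{\ell}
-\hol(\dot\Gamma)\sin^2\frac{\pi t}{\ell}\Big)dt
\leq\frac\ell2\Big(\frac{\pi^2}{\ell^2}-\frac1{4\pi(n+1)}\Big),
$$
by theorem \ref{positive}. The upper bound now follows from lemma \ref{convex}.

For the lower bound, let $x_3:S^2\ra[-1,1]$ be the height function, and let
$$
h(\phi)=\frac1{4\pi n}\int_{S^2}x_3\,\phi^*\omega_{FS}\in(-1,1)
$$
be the mean height of the energy distribution. The derivative of
$\phi^*\omega_{FS}$ in the direction $u$ is $d(\omega_{FS}(u,d\phi\,\cdot))$.
Integrating by parts, and using $|dx_3|^2=1-x_3^2$, we find
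$$
4\pi n\,|dh(u)|\leq\int_{S^2}|dx_3|\,|u|\sqrt\En\,dA
\leq\|u\|\Big(\int_{S^2}(1-x_3^2)\,\En\,dA\Big)^{1/2}
\leq\|u\|\sqrt{4\pi n(1-h^2)}.
$$
So $\sqrt{4\pi n}\arcsin h$ is 1-Lipschitz. On the maps $z\mapsto\mu z^n$ into a
line, $h$ tends to the two ends of $(-1,1)$ as $\mu\ra0$ and $\mu\ra\infty$. $\Box$

\section{Concluding remarks}
\label{conc}

The bound on holomorphic sectional curvature is optimal in every degree, but two
other constants are not determined exactly. Theorem \ref{diameter} confines the
diameter to an interval of length less than $\pi^{3/2}/\sqrt n$, and theorem
\ref{ricci} finds the best lower Ricci bound on $\M_n$ only to within a factor
$2+1/n$. We do not know whether a positive lower Ricci bound independent of $n$
holds for $k\geq2$.

The freedom to choose $U$ gives information about other targets. If $X$ is a
projective submanifold of $\CP^k$, the maps with image in $X$ form a subvariety of
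$\M_{n,k}(\Sigma)$. All Hermitian metrics on $X$ are uniformly equivalent, and hence
so are the corresponding $L^2$ metrics. By theorem \ref{finite}, each irreducible
component of the space of holomorphic maps $\Sigma\ra X$ therefore has finite volume
and diameter, for every projective manifold $X$ and every Hermitian metric on it.

\section*{Appendix: Proofs of Lemmas \ref{mass}, \ref{bergman} and \ref{convex}}

\subsection*{Lemma \ref{mass}}

Choose sections $\sigma_a$ of a Hermitian line bundle on $Y$ whose common zero set
is $Z$, scaled so that $\ell=\log\sum|\sigma_a|^2\leq0$. Then
$\ddb\ell\geq-C\omega_0$. Let $\chi$ be a smooth, convex, nondecreasing function
which vanishes on $(-\infty,-1]$ and has $\chi(0)=1$. The functions
$f_j=\chi(\ell/j)$ are smooth on $Y$, vanish near $Z$, tend to $1$ uniformly on
compact subsets of $U$, and satisfy $\ddb f_j\geq-(C/j)\omega_0$.

Let $S$ be a closed positive $(p,p)$-current, $p<N$, with no mass on $Z$. Since
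$\Phi$ is continuous, the Bedford-Taylor product
$\omega\wedge S=\omega_1\wedge S+2\ddb(\Phi S)$ is a closed positive current,
cohomologous to $\omega_1\wedge S$ \cite[chapter III]{dem}. Put
$S'=S\wedge\omega_0^{N-p-1}$. The measure $\ddb f_j\wedge S'$ has integral zero and
is bounded below by $-(C/j)\omega_0\wedge S'$, so its total variation is $O(1/j)$.
Hence
$$
\int_Y(1-f_j)\,\omega\wedge S'=\int_Y(1-f_j)\,\omega_1\wedge S'
-2\int_Y\Phi\,\ddb f_j\wedge S'\ra0,
$$
and $\omega\wedge S$ has no mass on $Z$. Taking $S=1$ shows that $\omega$ has no mass
on $Z$. Starting from $S=T$, induction shows the same for $T\wedge\omega^{N-1}$,
which proves (a).

For (b), note that by (a),
$$
\int_Ui\cd f_j\wedge\db f_j\wedge\omega^{N-1}=-\int_Uf_j\,\ddb f_j\wedge\omega^{N-1}
\leq\frac Cj\int_U\omega_0\wedge\omega^{N-1}\ra0.
$$
So $df_j\ra0$ in $L^2(U,\gamma)$, and hence in $L^1$, the volume being finite.
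$\Box$

\subsection*{Lemma \ref{bergman}}

We use a twisted Bochner-Kodaira identity, as in the Ohsawa-Takegoshi extension
theorem \cite{ohstak}. The idea of choosing the twist to solve an ordinary
differential equation comes from the sharp forms of that theorem
\cite{blo,guazho}.

Let $\Psi:S^2\ra\CP^3$ be the composition of $({\rm Id},\phi)$ with the Segre
embedding, and give $H=\Psi^*{\cal O}(1)$ the pulled back metric. The commutator
$[\nabla_z,\nabla_{\bar z}]$ acts on $H$ as multiplication by
$$
\theta=\cd_z\cd_{\bar z}\log|\Psi|^2=\tfrac14\lambda(1+\En),
$$
and on $TS^2\otimes E$, where $E=\phi^*T\CP^1$, as multiplication by $2\theta$. Fix
a point of $S^2$, and a coordinate $z$ centred there with $\lambda(0)=1$. Choose
unitary coordinates on $\C^4$ such that $\Psi(0)=[1,0,0,0]$ and $\Psi$ is tangent
there to the line $\Psi_2=\Psi_3=0$. Let $\sigma$ be the section of $H$ defined by
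$\Psi_1$, and put $t=|\sigma|^2\leq1$ and $x=\log t$. Then $t\sim\theta(0)|z|^2$ at
$z=0$, and away from the zeros of $\sigma$,
\begin{equation}
\tag{A.1}\label{xest}
x_{z\bar z}=-\theta,\qquad |x_z|^2\leq\theta\,\frac{1-t}{t}.
\end{equation}
To check the inequality at a point, choose a local lift with $|\Psi|=1$ and
$\Psi'\perp\Psi$ there. Then $x_z=\Psi_1'/\Psi_1$, $\theta=|\Psi'|^2$ and
$|\Psi_1'|^2\leq(1-t)|\Psi'|^2$.

Let $\xi$ be a unit vector in the fibre of $E$ at $0$, and let
$b=\sum_j\ip{\xi,v_j(0)}v_j$, so that $\|b\|^2=\BB(0)$. The distribution
$\xi\delta_0-b$ annihilates $H^0(E)$. By elliptic theory it equals $\dv\alpha$ for a
section $\alpha$ of $TS^2\otimes E$ which is smooth away from $0$. In a local frame
annihilated by $\nabla_z$ and equal to $\cd_z\otimes\xi$ at $0$, $\alpha$ is
$1/(\pi\bar z)$ plus a smooth function. The section $\bar\sigma=\ip{\cdot,\sigma}$ of
$H^{-1}$ satisfies $\nabla_z\bar\sigma=0$. So $\beta=\alpha\otimes\bar\sigma$ is a
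smooth section of a line bundle on which $[\nabla_z,\nabla_{\bar z}]=\theta$, and
\begin{equation}
\tag{A.2}\label{beta}
|\beta(0)|^2=\frac{\theta(0)}{\pi^2},\qquad
\int\frac{|\nabla_z\beta|^2}{t}\,d^2z=\|b\|^2=\BB(0).
\end{equation}

For any smooth real function $\tau$, integration by parts gives
\begin{equation}
\tag{A.3}\label{twist}
\int\Big(\tau|\nabla_z\beta|^2+2\,{\rm Re}\big(\tau_{\bar z}
\ip{\nabla_z\beta,\beta}\big)\Big)d^2z
=\int\Big(\tau|\nabla_{\bar z}\beta|^2+(\tau\theta-\tau_{z\bar z})|\beta|^2\Big)d^2z.
\end{equation}
Since $\beta$ is smooth, this remains true when $\tau$ is a distribution. We take
$\tau=x/(e^x-1)$, which is a smooth, positive, decreasing and convex function of
$x$. Differentiating $(e^x-1)\tau=x$ twice with respect to $x$ gives
$$
\frac1t-\tau=-\frac{1-t}{t}\,\tau',\qquad \frac{1-t}{t}\,\tau''=\tau+2\tau'.
$$
Together with (\ref{xest}), these show that away from the zeros of $\sigma$,
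$$
\tau\theta-\tau_{z\bar z}\geq-\theta\tau',\qquad
|\tau_z|^2\leq\Big(\frac1t-\tau\Big)(-\theta\tau').
$$
The second inequality implies
$$
2|\tau_z||\nabla_z\beta||\beta|\leq\Big(\frac1t-\tau\Big)|\nabla_z\beta|^2
-\theta\tau'|\beta|^2.
$$
Near a zero of $\sigma$ of order $m$ we have $\tau=-\log t-t\log t/(1-t)$, so
$-\tau_{z\bar z}$ is an integrable function plus a point mass of weight $\pi m$.
Substitute these facts into (\ref{twist}), and discard the term in
$\nabla_{\bar z}\beta$ and all point masses except the one at $0$. The result is
$$
\int\frac{|\nabla_z\beta|^2}{t}\,d^2z\geq\pi|\beta(0)|^2.
$$
By (\ref{beta}), $\BB(0)\geq\theta(0)/\pi=(1+\En(0))/4\pi$. $\Box$

\subsection*{Lemma \ref{convex}}

We approximate $\omega$ by smooth metrics of nonnegative Ricci curvature on
$\Q=\CP^N$, a familiar device for singular K\"ahler metrics (see, for example,
\cite{gss}). Take $\omega_0$ to be the $SU(2)\times U(k+1)$ invariant Fubini-Study
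form in the class of $\omega$, and let $\hat\rho_0>0$ be its Ricci form. Write
$\omega=\omega_0+\ddb\varphi$ with $\varphi$ continuous, and
$\omega^N=e^G\omega_0^N$ on $\M$. By the proof of lemma \ref{mass}, the last equation
holds as an identity of measures on $\Q$.

Summing $|u|^2=4|s^\perp|^2/|s|^2$ over a unitary basis of
$H^0({\cal O}(n))\otimes\C^{k+1}$ shows that
$\tr_{\omega_0}\omega=c\int|s|^{-2}dA$ when $s$ has unit $L^2$ norm. By Fatou's
lemma this tends to infinity at $Z$. Since $\omega\geq c\,\omega_0$, it follows that
$G\ra+\infty$ at $Z$. Also $\hat\rho_0-\ddb G=\hat\rho\geq0$ by theorem
\ref{positive}, so $-G$ extends to a $\hat\rho_0$-plurisubharmonic function on $\Q$.
Berndtsson's openness theorem \cite{beropen} states that if $\psi$ is
plurisubharmonic and $e^{-\psi}$ is locally integrable, then $e^{-\psi}$ is locally
in $L^p$ for some $p>1$. Hence $e^G\in L^p(\Q)$ for some $p>1$.

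Let $m_j$ be a smooth, concave, nondecreasing function with $m_j(x)=x$ for $x\leq j$
and $m_j$ constant for $x\geq j+1$. Then $G_j=m_j(G)\leq G$ is smooth on $\Q$. By
Yau's theorem \cite{yau}, there are K\"ahler forms $\omega^{(j)}=\omega_0+\ddb\varphi_j$
with $(\omega^{(j)})^N=c_je^{G_j}\omega_0^N$, and the normalizing constants $c_j$
tend to $1$. Their Ricci forms are
$$
\hat\rho_0-\ddb G_j=(1-m_j')\hat\rho_0+m_j'\hat\rho-m_j''\,i\cd G\wedge\db G\geq0.
$$
Ko{\l}odziej's stability theorem \cite{kol} states that, for densities which are
bounded in $L^p$, $p>1$, and converge in $L^1$, the continuous solutions of the
Monge-Amp\`ere equation converge uniformly after addition of constants. So we may
assume that $\varphi_j\ra\varphi$ uniformly.

Put $T_j=\tr_{\omega^{(j)}}\omega_0$ and $\Delta_j=\tr_{\omega^{(j)}}\ddb$. The
Chern-Lu inequality gives $\Delta_j\log T_j\geq-C_0T_j$, with $C_0$ depending only on
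$\omega_0$. Since $\Delta_j\varphi_j=N-T_j$,
$$
\Delta_j\big(\log T_j-(C_0+1)\varphi_j\big)\geq T_j-(C_0+1)N.
$$
By the maximum principle $T_j\leq C$, that is, $\omega^{(j)}\geq c\,\omega_0$. On a
compact subset of $\M$ we have $G_j=G$ for large $j$, so the Monge-Amp\`ere equation
gives $\omega^{(j)}\leq C\omega_0$ there too. The interior Evans-Krylov and Schauder
estimates now show that $\omega^{(j)}\ra\omega$ smoothly on compact subsets of $\M$.

We apply the segment inequality of Cheeger and Colding \cite[theorem 2.11]{checol}.
On a closed manifold of nonnegative Ricci curvature, if $B_1$ and $B_2$ are open
subsets of a ball of radius $D$ and $h\geq0$ is continuous, then
$$
\int_{B_1\times B_2}\Big(\int_{\Gamma_{pq}}h\Big)dp\,dq
\leq CD\,({\rm Vol}\,B_1+{\rm Vol}\,B_2)\int h.
$$
Here $\Gamma_{pq}$ is the minimizing geodesic from $p$ to $q$, which is unique for
almost all pairs, and $C$ depends only on the dimension.

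Let $B_1,B_2$ be any two coordinate balls with compact closure in $\M$. Their volumes
with respect to $\omega^{(j)}$ converge to positive limits, and $D$ may be chosen
independent of $j$. Given $\epsilon>0$, lemma \ref{mass} provides a smooth function
$f$ with compact support in $\M$ such that $f>\frac12$ on $B_1$ and
$\int|df|_\gamma\,\vol_\gamma<\epsilon$. The same bound holds for $\omega^{(j)}$ when
$j$ is large. Take $h=|df|_{\omega^{(j)}}$, with $\epsilon$ small in terms of $D$ and
the volumes. For each large $j$ we obtain a minimizing geodesic of $\omega^{(j)}$,
from some $p_j\in B_1$ to some $q_j\in B_2$, along which $\int h<\frac12$. It cannot
leave the support of $f$.

These geodesics have bounded length and lie in a fixed compact subset of $\M$. A
subsequence therefore converges to a geodesic $\Gamma$ of $\gamma$, joining points
$p\in\overline{B_1}$ and $q\in\overline{B_2}$. The $\omega^{(j)}$-length of any fixed
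smooth path in $\M$ from $p$ to $q$ converges to its $\gamma$-length, so $\Gamma$ has
length at most $d_\gamma(p,q)$. Thus $\Gamma$ is minimizing. Since $B_1$ and $B_2$
were arbitrary, the lemma follows. $\Box$

\end{document}
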